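\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZU}[1]{\mathcal{Z}(\mathcal{U}(\mathbb{Z}#1))}
\newcommand{\BG}{\mathcal{B}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\par\vspace{.2cm}\noindent{\bf #1.}\ }
\newcommand{\step}[1]{\par\vspace{.15cm}\noindent\underline{\textbf{#1}}\ }
\newcommand{\eop}{~$\Box$\par\vspace{.2cm}}

\begin{document}
\baselineskip 16pt
\title{\bf Simple components and central units beyond generalized strongly monomial groups}
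\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a generalized strongly monomial group $G$, Bakshi and Kaur described the simple components of $\Q G$ and showed that the group generated by generalized Bass units contains a subgroup of finite index in the central units of $\Z G$. Here the simple component belonging to an arbitrary Shoda pair of an arbitrary finite group is described by one explicit crossed product, so that all monomial groups are covered. The theorem on central units is extended to a class containing non-monomial groups and, when bicyclic units are admitted, to all monomial groups. The companion theorem on ordinary Bass units is proved with no monomiality assumption. Finally, none of the three statements on central units holds for all finite groups: there are solvable counterexamples of orders $24$, $48$ and $432$. The first is metacyclic and settles a question of Jespers, Olteanu, del R\'{\i}o and Van Gelder.
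\end{abstract}

\noindent{\bf Keywords:} rational group algebra, Shoda pair, crossed product, monomial group, integral group ring, central unit, Bass unit.\vspace{.2cm}\\
{\bf MSC2020:} 16S34, 16K20, 16S35, 16U60, 20C05

\section{Introduction}
Let $G$ be a finite group. To work with the units of $\Z G$, one wants to read off the simple components of $\Q G$ from the subgroups of $G$. A monomial irreducible character is encoded by a Shoda pair $(H,K)$. When this pair is strong, Olivieri, del R\'{\i}o and Sim\'on \cite{OdRS} showed that the associated component is a matrix ring over a cyclotomic algebra. Bakshi and Kaur \cite{BK1} allowed the strong condition to be met in several steps, along a chain of subgroups from $H$ to $G$. For the resulting generalized strong Shoda pairs they described the component as an iterated crossed product (\cite{BK1}, Theorem 3), and they deduced two results on central units (\cite{BK1}, Theorems 4 and 5). The description has since been refined in \cite{BG,BGO,BJ}, again for pairs admitting such a chain. We examine how far these three theorems remain true without it.

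In section 2, the chain is removed from the first theorem. For every Shoda pair of every finite group, we determine the simple component by a single crossed product whose cocycle is given by a closed formula (Theorem \ref{t1}). The tool is the classical double coset basis of a Hecke algebra (\cite{CR}, \S 11D).

Say that a subgroup of $\U(\Z G)$ \emph{captures the center} if it contains a subgroup of finite index in the group $\ZU{G}$ of central units. The Bass units generate such a subgroup when $G$ is abelian \cite{Ba} or nilpotent \cite{JPS}. If all cyclic subgroups of order not dividing $4$ or $6$ are subnormal, the same was proved for abelian-by-supersolvable groups in \cite{JOdRVG}, for further groups in \cite{BK1}, and for groups all of whose subgroups are monomial in \cite{BK2}. Generalized Bass units, and their use in isolating simple components, are due to Jespers and Parmenter \cite{JP}. They were shown to suffice for strongly monomial groups in \cite{JOdRVG}, and for generalized strongly monomial groups in \cite{BK1,BK2}. To our knowledge the two theorems of \cite{BK2} are the strongest results of this kind.

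In section 3, we extend both of them (Theorem \ref{t2}). In particular, the theorem on Bass units needs no monomiality at all, and its subnormality hypothesis can be weakened. The central units used are those of \cite{JOdRVG}. Instead of arguing by induction on $|G|$, we compare reduced norms, an idea present in \cite{Ba,JPS} and in the proof of (\cite{JOdRVG}, Corollary 3.4). We then prove that generalized Bass units and bicyclic units together capture the center for every monomial group, and for every group of order not divisible by $8$ (Theorem \ref{t3} and Corollary \ref{c3}). Unlike in the theorem of Jespers and Leal \cite{JL}, on which the proof relies, exceptional components and fixed point free quotients are permitted.

One would most like these statements to hold for all finite groups. For Bass units, the question was raised in (\cite{JOdRVG}, Remark 3.3), where even the metacyclic case is left open. In section 4, we show that all three statements fail in general (Theorem \ref{t4}). Bass units fail for a metacyclic group of order $24$, and this order is least possible. Generalized Bass units fail for a solvable group of order $48$. Generalized Bass units and bicyclic units together fail for a solvable group of order $432$. Ping-pong arguments have been used before to find free pairs among Bass units \cite{GGR,GP}; here they are applied to the whole group that the units generate. We do not decide whether generalized Bass units alone suffice for every monomial group.

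\section{Simple components}
We write $H^{g}=g^{-1}Hg$, $\widehat H=\frac1{|H|}\sum_{h\in H}h$, and $\psi^{G}$ for an induced class function. For $\chi\in\Irr(G)$, the primitive central idempotents of $\C G$ and $\Q G$ belonging to $\chi$ are $e(\chi)$ and $e_{\Q}(\chi)$. If $L/F$ is a Galois extension and $\tau$ is a $2$-cocycle, then $(L/F,\tau)$ is the crossed product $\bigoplus_{\sigma}LT_{\sigma}$, with $T_{\sigma}x=\sigma(x)T_{\sigma}$ and $T_{\sigma}T_{\sigma'}=\tau(\sigma,\sigma')T_{\sigma\sigma'}$.

Let $(H,K)$ be a Shoda pair of $G$. This means that $K$ is the kernel of a linear character $\lambda$ of $H$ such that $\chi=\lambda^{G}$ is irreducible. Put
$$n=[G:H],\quad L=\Q(\lambda),\quad F=\Q(\chi),\quad \varepsilon=\varepsilon(H,K)=e_{\Q}(\lambda),\quad A=\Q Ge_{\Q}(\chi).$$
Let $\sigma\in\Gal(L/\Q)$ raise the values of $\lambda$ to the $k$th power. We say that $g\in G$ \emph{realizes} $\sigma$ if
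$$ghg^{-1}h^{-k}\in K\quad\text{for all } h\in H\cap H^{g},$$
that is, if $\lambda(ghg^{-1})=\sigma\lambda(h)$ for these $h$. Let $\mathcal G$ be the set of automorphisms realized by some element. Choose $g_{\sigma}$ realizing $\sigma$ for each $\sigma\in\mathcal G$, with $g_{1}=1$. We shall see that $\mathcal G$ is a group. For $\sigma,\sigma'\in\mathcal G$, define
\begin{equation}\label{e1}
\tau(\sigma,\sigma')=\frac1{|H|}\sum_{h}\sigma\lambda(h)^{-1}\,\lambda(x_{h})\,\sigma\sigma'\lambda(y_{h}),
\end{equation}
where $h$ runs over those elements of $H$ for which one can write $g_{\sigma}hg_{\sigma'}=x_{h}g_{\sigma\sigma'}y_{h}$ with $x_{h},y_{h}\in H$.

\begin{theorem}\label{t1}
Let $(H,K)$ be any Shoda pair of a finite group $G$, and put $r=|\mathcal G|$.
\begin{description}
\item[(i)] $\mathcal G=\Gal(L/F)$, formula {\rm(\ref{e1})} defines a $2$-cocycle with values in $L^{\times}$, and $\varepsilon\Q G\varepsilon\cong(L/F,\tau)$.
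\item[(ii)] $A$ is the central simple $F$-algebra of degree $n$ in the Brauer class of $(L/F,\tau)$. Thus if $(L/F,\tau)\cong M_{r/s}(D)$, with $D$ a division algebra of degree $s$, then $A\cong M_{n/s}(D)$. In particular, whenever $r$ divides $n$,
$$A\cong M_{n/r}\big((L/F,\tau)\big).$$
\item[(iii)] If $\sigma\in\mathcal G$ has order $2$, then $g_{\sigma}$ can be chosen with $g_{\sigma}^{2}\in H$, and for such a choice
$$\tau(\sigma,\sigma)=\frac{\lambda(g_{\sigma}^{2})}{[H:H\cap H^{g_{\sigma}}]}.$$
\end{description}
\end{theorem}

The proof rests on the following form of Mackey's theorem.

\begin{lemma}\label{l1}
Let $\mu,\nu$ be linear characters of $H$. Then $e(\mu)ge(\nu)\neq0$ if and only if $\mu(ghg^{-1})=\nu(h)$ for all $h\in H\cap H^{g}$. The number of double cosets $HgH$ with this property equals $\dim e(\mu)\C Ge(\nu)=\langle\mu^{G},\nu^{G}\rangle$.
\end{lemma}
\pf{Proof} The element $e(\mu)ge(\nu)$ is supported on $HgH$, and each of its coefficients there is a root of unity times the coefficient of $g$. The latter is $|H|^{-2}\sum_{h\in H\cap H^{g}}\mu(ghg^{-1})\nu(h)^{-1}$, which gives the first assertion. The non-zero elements $e(\mu)ge(\nu)$, one for each double coset, form a basis of $e(\mu)\C Ge(\nu)\cong\operatorname{Hom}_{G}(\C Ge(\mu),\C Ge(\nu))$.\eop

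\pf{Proof of Theorem \ref{t1}} (i) For $\sigma\in\Gal(L/\Q)$, the product $\langle\lambda^{G},(\sigma\lambda)^{G}\rangle=\langle\chi,\sigma\chi\rangle$ is $1$ or $0$ according as $\sigma$ fixes $F$ or not. By Lemma \ref{l1}, $\mathcal G=\Gal(L/F)$. Moreover, for $\sigma\in\mathcal G$, the elements realizing $\sigma$ form the single double coset $Hg_{\sigma}H$, and
$$t_{\sigma}=e(\lambda)g_{\sigma}e(\sigma\lambda)\neq0.$$
We have $e(\lambda)xg_{\sigma}ye(\sigma\lambda)=\lambda(x)\sigma\lambda(y)t_{\sigma}$ for $x,y\in H$. Hence the summands in (\ref{e1}) do not depend on the choice of $x_{h}$ and $y_{h}$. Expanding the middle idempotent gives
\begin{equation}\label{e2}
e(\lambda)g_{\sigma}e(\sigma\lambda)g_{\sigma'}e(\sigma\sigma'\lambda)=\tau(\sigma,\sigma')\,t_{\sigma\sigma'}.
\end{equation}
The three idempotents in (\ref{e2}) have rank one in $\C Ge(\chi)\cong M_{n}(\C)$. So the left side, being the product of the non-zero elements $t_{\sigma}$ and $\sigma(t_{\sigma'})$ that share the idempotent $e(\sigma\lambda)$, is non-zero. Here $\Gal(L/\Q)$ acts on $LG$ through the coefficients. Thus $\tau(\sigma,\sigma')\neq0$.

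With $\gamma$ running over the abelian group $\Gal(L/\Q)$, put
$$\iota(x)=\sum_{\gamma}\gamma(x)e(\gamma\lambda)\quad(x\in L),\qquad T_{\sigma}=\sum_{\gamma}e(\gamma\lambda)g_{\sigma}e(\gamma\sigma\lambda)\quad(\sigma\in\mathcal G).$$
These elements are Galois invariant, so they lie in $\varepsilon\Q G\varepsilon$, and $\iota$ is an isomorphism of $L$ onto $\Q H\varepsilon$. The orthogonality of the $e(\gamma\lambda)$, together with the Galois conjugates of (\ref{e2}), yields
$$T_{\sigma}\iota(x)=\iota(\sigma(x))T_{\sigma},\qquad T_{\sigma}T_{\sigma'}=\iota(\tau(\sigma,\sigma'))T_{\sigma\sigma'}.$$
Also $e(\lambda)\big(\sum_{\sigma'}\iota(x_{\sigma'})T_{\sigma'}\big)e(\sigma\lambda)=x_{\sigma}t_{\sigma}$, so the $T_{\sigma}$ are independent over $\iota(L)$. They span $\varepsilon\Q G\varepsilon$, because
$$\dim_{\Q}\varepsilon\Q G\varepsilon=\sum_{\gamma,\gamma'}\langle\gamma\chi,\gamma'\chi\rangle=r[L:\Q].$$
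The cocycle identity now follows from associativity.

(ii) Identify $x\in F$ with the central element $\sum_{\gamma\in\Gal(F/\Q)}\gamma(x)e(\gamma\chi)$ of $A$. Its product with $\varepsilon$ is $\iota(x)$. As $\varepsilon$ is a non-zero idempotent of $A$, the $F$-algebras $A$ and $\varepsilon A\varepsilon\cong(L/F,\tau)$ are matrix rings over the same division algebra. Their degrees are $\chi(1)=n$ and $r$.

(iii) Let $g$ realize $\sigma$. Then $g^{-1}$ realizes $\sigma^{-1}=\sigma$, so $g^{-1}=xgy$ with $x,y\in H$. Hence $(gx)^{2}=y^{-1}x\in H$, and we may take $g_{\sigma}=gx$. Now write $g$ for any $g_{\sigma}$ with square in $H$. Since $e(\lambda)we(\lambda)=0$ for $w\in G\setminus H$, the left side of (\ref{e2}) is
$$\lambda(g^{2})\,e(\lambda)ge(\sigma\lambda)g^{-1}e(\lambda)=\frac{\lambda(g^{2})}{|H|}\sum_{h\in H\cap H^{g}}\sigma\lambda(h)^{-1}\lambda(ghg^{-1})\,e(\lambda),$$
and every summand equals $e(\lambda)$.\eop

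\begin{cor}\label{c1}
If $G$ is monomial, then Theorem \ref{t1} describes every simple component of $\Q G$.
\end{cor}

For a strong Shoda pair, $g_{\sigma}$ can be taken in $N_{G}(K)$. Then (\ref{e1}) collapses to $\lambda(g_{\sigma}g_{\sigma'}g_{\sigma\sigma'}^{-1})$, and we recover (\cite{OdRS}, Proposition 3.4). For a generalized strong Shoda pair with chain $H=H_{0}\le\cdots\le H_{l}=G$, let $C_{i}$ be the centralizer of $e_{\Q}(\lambda^{H_{i}})$ in $H_{i+1}$. By (\cite{BK1}, Lemma 3) we have $r=\prod_{i}[C_{i}:H_{i}]$, which divides $n$. So the iterated crossed product of (\cite{BK1}, Theorem 3) is $M_{n/r}((L/F,\tau))$. In general $r$ need not divide $n$: the character of degree $5$ of $A_{5}$ has $r=2$.

\pf{Example} Let $G_{2}\le\operatorname{SU}(2)$ be the binary octahedral group, of order $48$, and let $\chi$ be the character of the third symmetric power of its natural representation. On elements of order $1,2,3,4,6,8$ it takes the values $4,-4,1,0,-1,0$, so it is irreducible and rational valued. The subgroups of index $4$ are the normalizers of the four subgroups of order $3$. Such a subgroup $H$ is dicyclic, maximal and self-normalizing, and $\chi$ is induced precisely from its two linear characters of order $4$. Thus $r=2$. A chain as above would have $C_{0}=H$ and hence $r=1$, so $\chi$ comes from no generalized strong Shoda pair. Theorem \ref{t1} applies nevertheless. There are two double cosets of $H$, so complex conjugation is realized by any $g\notin H$ of order $4$. As $\lambda(g^{2})=-1$ and $[H:H\cap H^{g}]=3$, we get $\tau(\sigma,\sigma)=-1/3$ and $A\cong M_{2}\big(\big(\frac{-1,-3}{\Q}\big)\big)$.

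\section{Central units of $\Z G$}
For $g\in G$, let $\widetilde g$ be the sum of the elements of $\langle g\rangle$. The \emph{Bass units} based on $g$ are
$$u_{k,m}(g)=(1+g+\cdots+g^{k-1})^{m}+\frac{1-k^{m}}{|g|}\,\widetilde g,\qquad k^{m}\equiv1 \bmod |g|.$$
If $g$ normalizes a subgroup $M$, the least positive power of $1-\widehat M+u_{k,m}(g)\widehat M$ lying in $\U(\Z G)$ is a \emph{generalized Bass unit}. We do not require $M$ to be normal in $G$, since \cite{BK1,BK2,JOdRVG} use the generalized Bass units of subgroups as well. The \emph{bicyclic units} are $1+(1-g)h\widetilde g$ and $1+\widetilde gh(1-g)$, for $g,h\in G$. We consider the groups
$$\BG_{1}(G)\le\BG_{2}(G)\le\BG_{3}(G),$$
generated respectively by the Bass units, by the generalized Bass units, and by the generalized Bass units together with the bicyclic units. Each is normalized by $G$.

The \emph{$\R$-class} of $g$ consists of the conjugates of $g^{\pm1}$, and its \emph{$\Q$-class} consists of the conjugates of all generators of $\langle g\rangle$. If the two coincide, $g$ is called \emph{inverse semi-rational}. This is automatic when $|g|$ divides $4$ or $6$.

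Let $S=S_{0}\unlhd S_{1}\unlhd\cdots\unlhd S_{l}=G$ and $z\in\ZU{S}$. Following \cite{BK1,JOdRVG}, put $z_{0}=z$, let $z_{i+1}$ be the product of the conjugates of $z_{i}$ over a right transversal of $S_{i}$ in $S_{i+1}$, and write $c(z)=z_{l}$. Inductively, these conjugates are central in $\Z S_{i}$ and are permuted by $S_{i+1}$. Hence $c(z)$ is a central unit of $\Z G$, and it is a product of $[G:S]$ conjugates of $z$. We fix one series for each subnormal subgroup. Recall that $\langle g\rangle$ is subnormal exactly when $g$ lies in the Fitting subgroup $\Fit(G)$.

\begin{theorem}\label{t2}
Let $G$ be any finite group.
\begin{description}
\item[(i)] The units $c(b)$, with $b$ a Bass unit based on an element of $\Fit(G)$, generate a central subgroup of $\BG_{1}(G)$. Its rank is the number of $\R$-classes of $G$ in $\Fit(G)$ minus the number of $\Q$-classes of $G$ in $\Fit(G)$. It has finite index in $\ZU{G}$ if and only if every element outside $\Fit(G)$ is inverse semi-rational.
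\item[(ii)] Suppose that every element which is not inverse semi-rational lies in a subnormal generalized strongly monomial subgroup. Then $\BG_{2}(G)$ captures the center.
\end{description}
\end{theorem}

\begin{cor}\label{c2}
If every cyclic subgroup of $G$ of order not dividing $4$ or $6$ is subnormal, then $\BG_{1}(G)$ captures the center.
\end{cor}

For instance, take the Frobenius group $\mathbb F_{11}^{2}\rtimes\SL_{2}(3)$. It is not monomial, so neither theorem of \cite{BK2} applies. Its elements outside the kernel have order dividing $4$ or $6$. The non-trivial elements of the kernel form five $\R$-classes and one $\Q$-class. So the central units have rank $4$, and $\BG_{1}(G)$ captures them.

We will use the following known facts.
\begin{description}
\item[(F1)] The unit groups of two orders in a semisimple $\Q$-algebra are commensurable (\cite{JdR}, Lemma 4.6.9).
\item[(F2)] If $G$ is abelian, then $\BG_{1}(G)$ has finite index in $\U(\Z G)$ (Bass--Milnor \cite{Ba}). For any $G$ and $N\unlhd G$, some power of each Bass unit of $\Z(G/N)$ is the image of a Bass unit of $\Z G$ (\cite{JOdRVG}, section 2).
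\item[(F3)] If $G$ is generalized strongly monomial, then $\BG_{2}(G)$ captures the center (\cite{BK2}, Theorem 2).
\end{description}

For $u\in\U(\Q G)$, with $\rho_{\chi}$ a representation affording $\chi$, define the class function
$$\ell_{G}(u)=\sum_{\chi\in\Irr(G)}\log|\det\rho_{\chi}(u)|\;\chi .$$
The map $\ell_{G}$ is a homomorphism to an additive group, so it is constant on conjugacy classes. By Frobenius reciprocity,
\begin{equation}\label{e3}
\ell_{G}(u)=\ell_{H}(u)^{G}\quad\text{for } H\le G,\ u\in\U(\Q H).
\end{equation}
Consequently, for $S$ subnormal and $z\in\ZU{S}$,
\begin{equation}\label{e4}
\ell_{G}(c(z))=[G:S]\,\ell_{S}(z)^{G}.
\end{equation}

Let $V(G)$ be the real vector space of all $\sum a_{\chi}\chi$ with $a_{\chi}=a_{\overline\chi}\in\R$ such that the $a_{\chi}$ add up to zero over every Galois orbit. Then $V(G)=\bigoplus V_{\chi}$, where $V_{\chi}$ is the part involving only the Galois conjugates of $\chi$. Note that $V_{\chi}=0$ if $\Q(\chi)$ is $\Q$ or imaginary quadratic. For $u\in\U(\Z G)$, the number $\det\rho_{\chi}(u)$ is an algebraic unit of $\Q(\chi)$ which depends Galois equivariantly on $\chi$. Hence $\ell_{G}(u)\in V(G)$.

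The center of $\Z G$ is an order in the product of the fields $\Q(\chi)$, one for each Galois orbit. By (F1) and Dirichlet's unit theorem, $\ell_{G}$ maps $\ZU{G}$, with finite kernel, onto a full lattice of $V(G)$. For $\Gamma\le\U(\Z G)$, let $W(\Gamma)$ be the real span of $\ell_{G}(\Gamma\cap\ZU{G})$. Then
\begin{equation}\label{e5}
\Gamma\text{ captures the center}\iff W(\Gamma)=V(G).
\end{equation}

\begin{lemma}\label{l2}
Let $V[g]$ consist of the functions in $V(G)$ supported on the $\Q$-class of $g$. Then $V(G)=\bigoplus V[g]$, with one summand for each $\Q$-class, and $\dim V[g]+1$ is the number of $\R$-classes in the $\Q$-class of $g$. Moreover, $V[g]$ lies in the span of the $\ell_{G}(b)$, with $b$ a Bass unit based on an element of $\langle g\rangle$.
\end{lemma}
\pf{Proof} Let $f=\sum a_{\chi}\chi$. The conditions $a_{\chi}=a_{\overline\chi}\in\R$ say that $f$ is real valued and $f(x^{-1})=f(x)$. With $k$ running over $\U(\Z/|G|\Z)$, the coefficient of $\chi$ in the function $x\mapsto\sum_{k}f(x^{k})$ is a positive multiple of the sum of the coefficients of $f$ over the Galois orbit of $\chi$. So $V(G)$ consists of the real functions that are constant on $\R$-classes and have sum zero over the generators of each cyclic subgroup. This proves the first two assertions.

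For $f\in V[g]$, let $f_{0}$ be the function on $\langle g\rangle$ which agrees with $f$ on the generators and vanishes elsewhere. Then $f_{0}\in V(\langle g\rangle)$ and $f_{0}^{G}=[N_{G}(\langle g\rangle):\langle g\rangle]f$. By (F2), $V(\langle g\rangle)$ is spanned by the images of the Bass units of $\Z\langle g\rangle$. Now apply (\ref{e3}).\eop

\pf{Proof of Theorem \ref{t2}} (i) If $b$ is based on $g\in\Fit(G)$, then by (\ref{e4}) the function $\ell_{G}(c(b))$ is a non-zero multiple of $\ell_{G}(b)=\ell_{\langle g\rangle}(b)^{G}$. This function is supported on $\Fit(G)$. Together with Lemma \ref{l2}, this shows that the $\ell_{G}(c(b))$ span exactly the sum of the $V[g]$ with $g\in\Fit(G)$. The rank is the dimension of this sum. The sum equals $V(G)$ if and only if $V[g]=0$ for all $g\notin\Fit(G)$.

(ii) Suppose $V[g]\neq0$, and let $S$ be a subnormal generalized strongly monomial subgroup containing $g$. By Lemma \ref{l2} and (\ref{e3}), $V[g]\subseteq V(S)^{G}$. By (F3), $V(S)=W(\BG_{2}(S))$. Since $c$ maps the central elements of $\BG_{2}(S)$ into $\BG_{2}(G)$, equation (\ref{e4}) gives $V(S)^{G}\subseteq W(\BG_{2}(G))$. Conclude by (\ref{e5}).\eop

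We turn to $\BG_{3}(G)$. A group is \emph{fixed point free} if it has a complex representation in which no non-identity element has the eigenvalue $1$. Its abelian subgroups are then cyclic, so its Sylow subgroups are cyclic or generalized quaternion. We call a simple algebra \emph{exceptional} if it is $M_{2}(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$. A normal subgroup $N$ of $G$ will be called \emph{special} if $G/N$ is non-abelian and fixed point free, or if $N=\ker\chi$ for some $\chi$ with $\Q Ge_{\Q}(\chi)$ exceptional.

\begin{theorem}\label{t3}
If $G/N$ is monomial for every special normal subgroup $N$, then $\BG_{3}(G)$ captures the center.
\end{theorem}

\begin{cor}\label{c3}
$\BG_{3}(G)$ captures the center for every monomial group $G$, and for every group $G$ of order not divisible by $8$.
\end{cor}

Call $\chi\in\Irr(G)$ \emph{tame} if it is linear, or if $G/\ker\chi$ is not fixed point free and $\Q Ge_{\Q}(\chi)$ is not exceptional. We need one more known result and three lemmas.
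\begin{description}
\item[(F4)] Let $\chi$ be tame and $e=e_{\Q}(\chi)$. The group generated by the bicyclic units contains all $1-e+x$, where $x$ ranges over some subgroup of finite index in the group of units of $\Z Ge$ of reduced norm one (\cite{JL}, \cite{V}; see \cite{JdR}, Chapter 11).
\end{description}

\begin{lemma}\label{l3}
Let $u\in\BG_{3}(G)$ satisfy $\rho_{\chi}(u)=1$ for every $\chi$ which is not tame. Then $\ell_{G}(u)\in W(\BG_{3}(G))$.
\end{lemma}
\pf{Proof} The element $y=\sum_{\chi}(\det\rho_{\chi}(u))^{|G|/\chi(1)}e(\chi)$ is a unit of the maximal order of the center of $\Q G$. By (F1), some power $z=y^{j}$ with $j\geq 1$ lies in $\ZU{G}$. The unit $v=u^{j|G|}z^{-1}$ has reduced norm one in every component, and it is the identity in the components that are not tame. It is the product of the commuting elements $1-e+ve$, where $e$ runs over the primitive central idempotents of $\Q G$. So (F4) gives $i\ge1$ with $v^{i}\in\BG_{3}(G)$. Hence $z^{i}=u^{ij|G|}v^{-i}\in\BG_{3}(G)$, and $\ell_{G}(z^{i})=ij|G|\,\ell_{G}(u)$.\eop

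\begin{lemma}\label{l4}
Let $\lambda$ be a linear character of $H\le G$ with $\chi=\lambda^{G}$ irreducible, and put $\varepsilon=e_{\Q}(\lambda)$. Let $A_{\lambda}$ be the group of elements of $\BG_{2}(H)$ lying in $1-\varepsilon+\Q H\varepsilon$. Then $A_{\lambda}$ is central in $\Z H$, it acts trivially on all simple components of $\Q G$ other than that of $\chi$, and $\ell_{G}(A_{\lambda})$ spans $V_{\chi}$.
\end{lemma}
\pf{Proof} The first two assertions hold because $\Q H\varepsilon$ is central in $\Q H$ and is contained in $\Q Ge_{\Q}(\chi)$. Let $z=1-\varepsilon+\eta$, with $\eta$ a unit of $\Z H\varepsilon$. Then $z=1-\widehat{H'}+z\widehat{H'}$. By (F1) and (F2), applied to $H/H'$, a power of $z$ is a product of elements $(1-\widehat{H'}+b\widehat{H'})^{\pm1}$, with $b$ a Bass unit of $\Z H$. These commute, so a further power of $z$ lies in $A_{\lambda}$. By Dirichlet's theorem, $\ell_{H}(A_{\lambda})$ therefore spans $V_{\lambda}$. Finally, induction maps $V_{\lambda}$ onto $V_{\chi}$: an element with coefficients $a_{\gamma\chi}$ is induced from the one whose coefficient at $\gamma\lambda$ is $a_{\gamma\chi}/[\Q(\lambda):\Q(\chi)]$.\eop

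\begin{lemma}\label{l5}
If $G$ is monomial and fixed point free, then every faithful $\chi\in\Irr(G)$ is induced from a linear character of a normal subgroup.
\end{lemma}
\pf{Proof} Being monomial, $G$ is solvable. Let $O$ be its largest normal subgroup of odd order. We claim that $\overline G=G/O$ is a $2$-group. The Fitting subgroup $P$ of $\overline G$ is a cyclic or generalized quaternion $2$-group, and it contains its centralizer. Its automorphism group is a $2$-group unless $P\cong Q_{8}$. So if the claim fails, then $P\cong Q_{8}$ and $\overline G/\mathcal Z(P)$ is $A_{4}$ or $S_{4}$. Thus $\overline G$ has a normal subgroup $S\cong\SL_{2}(3)$ of index at most $2$. The unique rational valued irreducible character of degree $2$ of $S$ extends to $\overline G$. The extension is not monomial, because every subgroup of index $2$ in $\overline G$ contains $S$. This contradiction proves the claim.

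The chief factors of $G$ inside $O$ are sections of cyclic Sylow subgroups, so $G$ is supersolvable. A maximal abelian normal subgroup $H$ is therefore its own centralizer, and it is cyclic. Let $\lambda$ be a constituent of $\chi_{H}$. Its kernel is normal in $G$, hence trivial. So the inertia group of $\lambda$ is the centralizer of $H$, and $\chi=\lambda^{G}$ by Clifford's theorem.\eop

\pf{Proof of Theorem \ref{t3}} Put $W=W(\BG_{3}(G))$ and fix $N\unlhd G$. By (\ref{e5}), it suffices to show that $V_{\chi}\subseteq W$ for all $\chi\in\Irr(G)$ with kernel $N$.

\step{Case I} $N$ is not special.\\
All characters with kernel $N$ are then tame. Let $e_{N}$ be the sum of their idempotents $e(\chi)$. For $M\unlhd G$, the idempotent $\widehat M$ is the sum of the $e_{M_{1}}$ over the normal subgroups $M_{1}\supseteq M$. By M\"obius inversion, $e_{N}=\sum_{M\unlhd G}\mu_{M}\widehat M$ with integers $\mu_{M}$. For a Bass unit $b$, comparing the two sides in each simple component gives
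$$b_{N}:=1-e_{N}+be_{N}=\prod_{M\unlhd G}\big(1-\widehat M+b\widehat M\big)^{\mu_{M}}.$$
The factors commute, so a power of $b_{N}$ lies in $\BG_{2}(G)$. By Lemma \ref{l3}, $\ell_{G}(b_{N})\in W$. Now $\ell_{G}(b_{N})$ is the projection of $\ell_{G}(b)$ to the sum of the $V_{\chi}$ with $\ker\chi=N$. By Lemma \ref{l2}, these projections span that sum.

\step{Case II} $N$ is special and $G/N$ is not fixed point free.\\
We may assume that $V_{\chi}\ne0$. Then $\Q(\chi)$ is neither $\Q$ nor imaginary quadratic, so $\chi$ is tame. As $G/N$ is monomial, $\chi=\lambda^{G}$ with $\lambda$ linear. Lemma \ref{l3} applies to every element of $A_{\lambda}$, and Lemma \ref{l4} gives $V_{\chi}\subseteq W$.

\step{Case III} $N$ is special and $G/N$ is fixed point free.\\
By Lemma \ref{l5}, $\chi=\lambda^{G}$ for a linear character $\lambda$ of a normal subgroup of $G$. The group $c(A_{\lambda})$ is central and lies in $\BG_{2}(G)$. By (\ref{e4}) and Lemma \ref{l4}, its image under $\ell_{G}$ spans $V_{\chi}$.\eop

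\pf{Proof of Corollary \ref{c3}} Quotients of monomial groups are monomial, which settles the first assertion. Now suppose that $8\nmid|G|$, let $N$ be special, and put $\overline G=G/N$. If $\overline G$ is fixed point free, all its Sylow subgroups are cyclic, so it is metacyclic and hence monomial. Otherwise $\overline G$ has a faithful irreducible character $\chi$ with an exceptional component.

Suppose $\chi(1)=2$. If $\chi$ were primitive, $\overline G/\mathcal Z(\overline G)$ would be $A_{4}$, $S_{4}$ or $A_{5}$. The preimage of a Klein four-subgroup would be nilpotent and non-abelian, forcing $8\mid|G|$. So $\chi$ is imprimitive. Then $\overline G$ has an abelian subgroup of index $2$ and is monomial.

The remaining possibility is that $\chi$ has degree $4$ and Schur index $2$. Then a Sylow $2$-subgroup $P$ of $\overline G$ has order $4$, and $\chi$ has $2$-defect zero. Thus $\chi$ vanishes on $P\setminus\{1\}$, and $\langle\chi_{P},1_{P}\rangle=1$. This forces Schur index $1$, a contradiction.\eop

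\section{Counterexamples}
We consider three solvable groups. The first is the metacyclic group
$$G_{1}=\langle a,b\mid a^{3}=b^{8}=1,\ b^{-1}ab=a^{-1}\rangle$$
of order $24$. The second is the binary octahedral group $G_{2}$. Both $G_{2}$ and the dihedral group $D$ of order $54$ map onto $S_{3}$. The third group is the pullback $G_{3}=G_{2}\times_{S_{3}}D$, of order $432$.

\begin{theorem}\label{t4}
For $i=1,2,3$, the group $\BG_{i}(G_{i})$ does not capture the center, and neither does $\BG_{i}(G)$ for any finite group $G$ mapping onto $G_{i}$. For $i=1,2$, the group $\BG_{i}(G_{i})$ is virtually free and contains no central unit of infinite order.
\end{theorem}

Two lemmas are needed. Put $\kappa=2+\sqrt3$.

\begin{lemma}\label{l6}
Let $g$ have order $8$ or $12$, and put $t=3+2\sqrt2$ or $t=\kappa^{2}$ respectively. There is a unit $s_{g}$ of $\Z\langle g\rangle$ such that every Bass unit based on $g$ lies in $\langle g,s_{g}\rangle$, and such that the following holds. At a faithful linear character $\nu$ of $\langle g\rangle$, the value of $s_{g}$ is $t$ or $t^{-1}$ according as $\operatorname{Re}\nu(g)$ is positive or negative. At the other linear characters its value is $1$. In particular, $s_{g'}=s_{g}^{\pm1}$ for every generator $g'$ of $\langle g\rangle$.
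\end{lemma}
\pf{Proof} Let $k=3$ or $k=5$ respectively, and put $s_{g}=g^{1-k}u_{k,2}(g)$. Its value at $g\mapsto e^{i\vartheta}\neq1$ is $\sin^{2}(k\vartheta/2)/\sin^{2}(\vartheta/2)$, and its augmentation is $1$. This gives the stated values.

The unit $u_{j,m}(g)$ depends only on $j$ modulo $|g|$, and it equals $1$ for $j=1$. The other residues are $-1$ and $\pm k$. For these $m$ is even, and $u_{j,m}(g)=u_{j,2}(g)^{m/2}$. Finally, $u_{-1,2}(g)=g^{-2}$ and $u_{-k,2}(g)=g^{-2k}u_{k,2}(g)$.\eop

Let $J_{1},J_{2},\dots$ be finitely many self-adjoint involutions of a finite dimensional complex inner product space. We call them \emph{separated} if, for $i\ne j$, the operator $J_{i}J_{j}+J_{j}J_{i}$ is a real scalar of absolute value at most $1$. For $\delta=\pm1$, let $E_{i}^{\delta}$ be the $\delta$-eigenspace of $J_{i}$. We consider two kinds of infinite groups of operators.
\begin{description}
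\item[(a)] The cyclic group generated by the operator acting as $t^{\delta}$ on $E_{i}^{\delta}$ for both $\delta$, where $t>\kappa$. We say that it \emph{occupies} $(i,1)$ and $(i,-1)$.
\item[(b)] A non-trivial group whose non-identity elements have the form $1+\nu$, where $\operatorname{im}\nu\subseteq E_{i}^{\delta}\subseteq\ker\nu$ and $\|\nu x\|>2\kappa\|x\|$ for $0\ne x\in E_{i}^{-\delta}$. It occupies $(i,\delta)$.
\end{description}

\begin{lemma}\label{l7}
Suppose that the $J_{i}$ are separated. Then any two or more groups of types {\rm(a)} and {\rm(b)}, no two of which occupy the same pair, generate their free product.
\end{lemma}
\pf{Proof} Let $x_{i}^{\delta}$ be the component of $x$ in $E_{i}^{\delta}$, and put
$$X_{i}^{\delta}=\{x:\|x_{i}^{\delta}\|>\kappa\|x_{i}^{-\delta}\|\}=\{x:\delta\langle J_{i}x,x\rangle>\tfrac{\sqrt3}{2}\|x\|^{2}\}.$$
For $i\neq j$, the operator $(J_{i}\pm J_{j})^{2}$ is a scalar not exceeding $3$. Hence $|\langle J_{i}x,x\rangle\pm\langle J_{j}x,x\rangle|\le\sqrt3\|x\|^{2}$, and so the sets $X_{i}^{\delta}$ are pairwise disjoint. Attach to each group the union $Y$ of the $X_{i}^{\delta}$ over the pairs that it occupies. By the ping-pong lemma, it suffices to show that every non-identity element of the group sends each non-zero $x\notin Y$ into $Y$.

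In type (a), the ratio $\|x_{i}^{1}\|/\|x_{i}^{-1}\|$ lies in $[\kappa^{-1},\kappa]$. The $j$th power of the generator multiplies it by $t^{2j}$, which moves it out of this interval when $j\neq0$. In type (b), $x_{i}^{-\delta}$ is non-zero and is left unchanged, while $\|x_{i}^{\delta}+\nu x_{i}^{-\delta}\|>(2\kappa-\kappa)\|x_{i}^{-\delta}\|$.\eop

\pf{Proof of Theorem \ref{t4}}
\step{Step I} The group $G_{1}$.\\
The element $d=ab^{2}$ generates a normal subgroup of order $12$, and $b^{-1}db=d^{5}$. Every element outside $\langle d\rangle$ generates one of the three groups $\langle b_{i}\rangle$ of order $8$, where $b_{i}=a^{i}b$ for $i=1,2,3$. Bass units based on elements of order dividing $4$ or $6$ lie in $\pm G_{1}$. By Lemma \ref{l6}, the group $\Phi=\langle s_{b_{1}},s_{b_{2}},s_{b_{3}},s_{d}\rangle$ is normalized by $G_{1}$, and $\BG_{1}(G_{1})\subseteq\pm G_{1}\Phi$.

Let $\rho$ be the unitary representation induced from $d\mapsto\zeta=e^{\pi i/6}$. Then $\rho(d)=\operatorname{diag}(\zeta,\zeta^{5})$. Each $\rho(b_{i})$ is antidiagonal, with square $\rho(d^{9})=\zeta^{9}$, so its eigenvalues are primitive $8$th roots of unity. Hence
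$$J_{i}=\rho(b_{i}+b_{i}^{-1})/\sqrt2\quad(i=1,2,3),\qquad J_{4}=\rho(d+d^{-1})/\sqrt3=\operatorname{diag}(1,-1)$$
are self-adjoint involutions, and $J_{4}$ anticommutes with the other three. From $\rho(1+a+a^{2})=0$ we get $J_{1}+J_{2}+J_{3}=0$. Therefore $(J_{i}+J_{j})^{2}=1$, that is, $J_{i}J_{j}+J_{j}J_{i}=-1$, for $1\le i<j\le3$. So the four involutions are separated.

By Lemma \ref{l6}, the images under $\rho$ of the four generators of $\Phi$ generate groups of type (a). By Lemma \ref{l7}, $\Phi$ is free of rank $4$. A central unit in $\BG_{1}(G_{1})$ has a positive power in the center of $\Phi$, which is trivial. On the other hand, $b$ is not inverse semi-rational, as one sees in $G_{1}/\langle a\rangle$. So $\ZU{G_{1}}$ is of positive rank, by Lemma \ref{l2}.

\step{Step II} Seven separated involutions for $G_{2}$.\\
Let $\theta$ be the natural representation of $G_{2}$. From now on, let $\rho$ be its third symmetric power, with character $\chi$ as in section 2. This representation is irreducible and quaternionic, so $\rho(\R G_{2})=M_{2}(\mathbb H)$, with the adjoint given by the conjugate transpose. A self-adjoint element of trace zero in $M_{2}(\mathbb H)$ has scalar square. Hence any two such elements satisfy $JJ'+J'J=\frac12\tr(JJ')$, the trace being taken on $\C^{4}$.

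The group $G_{2}$ has three cyclic subgroups $\langle g_{i}\rangle$ of order $8$, and we choose $g_{i}$ with $\tr\theta(g_{i})=\sqrt2$. It has four subgroups $\langle a_{j}\rangle$ of order $3$. The eigenvalues of $\rho(g_{i})$ are the four primitive $8$th roots of unity, and $\rho(a_{j})$ has a fixed space of dimension $2$. So
$$J_{i}=\rho(g_{i}+g_{i}^{-1})/\sqrt2,\qquad \Delta_{j}=\tfrac23\rho(\widetilde{a}_{j})-1$$
are self-adjoint involutions of trace zero. The group $G_{2}$ permutes each of the two families $2$-transitively. By Schur's lemma each family has sum zero. Hence $\tr(J_{i}J_{i'})=-2$ and $\tr(\Delta_{j}\Delta_{j'})=-4/3$ for distinct indices. Since $a_{j}$ fixes $\Delta_{j}$ and permutes the $J_{i}$ cyclically, $\tr(J_{i}\Delta_{j})=0$. Thus the seven involutions are separated.

\step{Step III} The group $G_{2}$.\\
Let $v=1-\widehat M+u_{k,m}(g)\widehat M$, where $g$ normalizes $M$, and let $*$ be the linear involution of $\Q G_{2}$ which inverts the group elements. Suppose the order of $gM$ divides $4$ or $6$. Then $u_{k,m}(g)\widehat M\in\pm\langle g\rangle\widehat M$, so $vv^{*}=1$. If a power of $v$ lies in $\Z G_{2}$, the squares of its coefficients add up to $1$, so it lies in $\pm G_{2}$.

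Otherwise $g$ has order $8$ and $M\cap\langle g\rangle=1$. Then $M$ misses the unique involution, so $|M|$ divides $3$. The normalizer of a subgroup of order $3$ has order $12$, so $M=1$.

It follows that $\BG_{2}(G_{2})\subseteq\pm G_{2}\Psi$, where $\Psi=\langle s_{g_{1}},s_{g_{2}},s_{g_{3}}\rangle$ is normalized by $G_{2}$. By Step II and Lemmas \ref{l6} and \ref{l7}, $\Psi$ is free of rank $3$. As in Step I, $\BG_{2}(G_{2})$ contains no central unit of infinite order. But $\ZU{G_{2}}$ has positive rank, because the character field of $\theta$ is $\Q(\sqrt2)$.

\step{Step IV} Passage to quotients.\\
Let $\pi:G\to\overline G$ be a surjection. It sends $u_{k,m}(g)$ to $u_{k,m}(\pi g)$. It sends generalized Bass units and bicyclic units to powers of units of the same kind. Hence $\pi(\BG_{i}(G))\subseteq\BG_{i}(\overline G)$. By (F1), $\pi(\ZU{G})$ has finite index in $\ZU{\overline G}$. So if $\BG_{i}(G)$ captures the center, then so does $\BG_{i}(\overline G)$. It remains only to treat $G_{3}$.

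\step{Step V} The group $G_{3}$.\\
For each $j$ and $\delta=\pm1$, let $E$ be the $\delta$-eigenspace of $\Delta_{j}$, and put
$$U_{j}^{\delta}=\{1+\nu:\ \nu\in9\rho(\Z G_{2}),\ \operatorname{im}\nu\subseteq E\subseteq\ker\nu\}.$$
This is a non-trivial group, and we claim that it is of type (b). Let $1+\nu\in U_{j}^{\delta}$ with $\nu=9\rho(\alpha)\neq0$ and $\alpha\in\Z G_{2}$. The self-adjoint element $\nu^{*}\nu$ of $M_{2}(\mathbb H)$ vanishes on the quaternionic line $E$. So it is $q$ times the projection onto $E^{\perp}$, for some $q>0$, and $2q=81\chi(\alpha^{*}\alpha)$. As $\chi$ is integer valued, $\chi(x)=\chi(x^{-1})$ and $\chi(1)=4$, the integer $\chi(\alpha^{*}\alpha)$ is even. Thus $\sqrt q\ge9>2\kappa$, as claimed.

Let $\Gamma\le\operatorname{GL}_{2}(\C)\times\operatorname{GL}_{4}(\C)$ be generated by the three cyclic groups $\langle(\theta(s_{g_{i}}),\rho(s_{g_{i}}))\rangle$ and the eight groups $1\times U_{j}^{\delta}$. Each of these projects isomorphically to the second factor, and there Lemma \ref{l7} applies. So $\Gamma$ is the free product of these eleven groups, and its center is trivial. It is normalized by the finite group $\Lambda=(\theta,\rho)(\pm G_{2})$.

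Let $\pi:G_{3}\to G_{2}$ be the projection, and put $\varphi=(\theta\pi,\rho\pi)$. We show that $\varphi(\BG_{3}(G_{3}))\subseteq\Lambda\Gamma$. For generalized Bass units this follows from Steps III and IV. Let $w$ be $1+(1-g)h\widetilde g$ or $1+\widetilde gh(1-g)$. If $\pi g=1$, then $\pi(w)=1$. If $\pi g$ has even order, then $-1\in\langle\pi g\rangle$, so $\varphi(\widetilde g)=0$ and $\varphi(w)=1$. Otherwise $\langle\pi g\rangle=\langle a_{j}\rangle$ for some $j$. The component of $g$ in $D$ then maps to an element of order $3$ in $S_{3}$, so $g$ has order $27$ and $\pi(\widetilde g)=9\widetilde{a}_{j}$. Since $\theta(\widetilde{a}_{j})=0$, we get $\varphi(w)\in1\times U_{j}^{\delta}$ for one of the two signs $\delta$.

Now let $z\in\BG_{3}(G_{3})$ be central in $\Z G_{3}$. A positive power of $\varphi(z)$ lies in $\Gamma$ and is scalar in both factors, so it is trivial. Hence $|\det\theta\pi(z)|=1$. If $\psi$ is the character of $\theta\pi$, this says that $W(\BG_{3}(G_{3}))$ has zero projection to $V_{\psi}$. But $\Q(\psi)=\Q(\sqrt2)$, so $V_{\psi}\neq0$. By (\ref{e5}), $\BG_{3}(G_{3})$ does not capture the center.\eop

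\pf{Remark} The order $24$ is least possible for Bass units. In a group of order at most $23$, a subgroup of order $5$ or $7$ is normal by Sylow's theorem, and a subgroup of order at least $8$ has index at most $2$. So Corollary \ref{c2} applies to all such groups. The group $G_{2}$ shows that ``generalized strongly monomial'' cannot be replaced by ``solvable'' in (F3), and $G_{3}$ shows the same for ``monomial'' in Corollary \ref{c3}. Two questions are left open. Does $\BG_{2}(G)$ capture the center for every monomial group? Can $\BG_{1}(G)$ capture the center when some element outside $\Fit(G)$ is not inverse semi-rational?

\end{document}
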